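\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\newcommand{\noconj}{\operatorname{NoConj}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\allowdisplaybreaks
\title{The optimal curvature threshold for\\ almost-positive $c$-curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Delano\"e and Ge proved that a closed surface with $\min K=1$ is almost-positively $c$-curved if $|K-1|_{C^2}\le1.8\times10^{-69}$. We show that the optimal constant is $4/3$. For sufficiently pinched surfaces, we show that non-negative $c$-curvature is equivalent to the pointwise inequality $12K\nabla dK-15\,dK\otimes dK+16K^3g\ge0$, and that the pinching cannot be omitted. In arbitrary dimension, we prove almost-positivity for positively curved manifolds with small $\nabla^2\mathrm{Riem}$, with dimension-free constants. This covers the $C^4$ perturbations of all compact rank one symmetric spaces.
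\end{abstract}

\section{Introduction and main results}
On a closed Riemannian manifold $(M,g)$, Monge's problem with cost $c=\frac12d^2$ is solved by a map of the form $\exp(\operatorname{grad}u)$ \cite{mcc}. The regularity of this map is governed by a fourth order expression in $c$, found by Ma, Trudinger and Wang \cite{mtw}. Loeper \cite{loe} showed that its non-negativity on orthogonal vectors, the weak MTW condition, is necessary for continuity. Kim and McCann \cite{km1,km2} identified the expression as a pseudo-Riemannian curvature and studied its sign on all pairs of vectors. We determine how far one may move away from the round 2-sphere without losing this sign.

We use the terminology of \cite{dg}. Let $\noconj$ be the set of $(m,V)\in TM$ such that the geodesic $t\in[0,1]\mapsto\exp_m(tV)$ has no point conjugate to $m$. For such $(m,V)$, let $A(m,V)(\xi)$ be the index form of the Jacobi field $J$ along this geodesic with $J(0)=\xi$, $J(1)=0$. Before the cut locus, $A(m,V)$ is the Hessian of $c(\cdot,\exp_mV)$ at $m$. The \emph{$c$-curvature} is
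\[
\cC(m,V)(\xi,\nu)=-\frac{d^2}{d\lambda^2}\Big|_{\lambda=0}A(m,V+\lambda\nu)(\xi).
\]
It vanishes when $V,\xi,\nu$ are collinear.

\begin{Definition}
$M$ is non-negatively $c$-curved (NNCC) if $\cC\ge0$ over $\noconj$. It is almost-positively $c$-curved (APCC) if, moreover, $\cC(m,V)(\xi,\nu)>0$ whenever $\xi,\nu\ne0$ and $V,\xi,\nu$ are not collinear.
\end{Definition}

Round spheres are APCC \cite{km2}. Positively curved locally symmetric spaces are treated in \cite{dr}, and biquotients in \cite{lpz}. The stability of the MTW condition at round spheres is proved in \cite{fr,frv2}; see also \cite{frv1} for surfaces.

Call \emph{surface} a smooth closed connected Riemannian 2-manifold $S$. Let $K$ be its Gauss curvature, and set $|u|_{C^2(S)}=\sup|u|+\sup|du|+\sup|\nabla du|$. Delano\"e and Ge \cite{dg} proved that $S$ is APCC if $\min K=1$ and $|K-1|_{C^2(S)}\le1.8\times10^{-69}$. Du and Li \cite{dl} then gave an explicit sufficient condition on $K$ for the MTW condition. Ge and Ye \cite{gy} extended the estimate of \cite{dg} to manifolds of any dimension whose curvature is sufficiently $C^2$ close to that of the round sphere. Our first result gives the exact constant.

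\begin{Theorem}\label{t1}
A surface with $\min K=1$ and $|K-1|_{C^2(S)}\le\frac43$ is APCC. For each $\eta>\frac43$, there is a surface with $\min K=1$ and $|K-1|_{C^2(S)}\le\eta$ which is not NNCC.
\end{Theorem}

The positive part follows from a quantitative statement, in terms of the quantity $\mathcal A_2=|\xi\wedge\nu|^2+|V\wedge\xi|^2+|V\wedge\nu|^2$ of \cite{dg}.

\begin{Theorem}\label{t2}
There is a universal $\varsigma>0$ with the following property. If $\min K=1$ and $|K-1|_{C^2(S)}\le\frac43$, then $m_0:=\frac43-\sup|\nabla dK|$ is positive and
$\cC(m,V)(\xi,\nu)\ge\varsigma\,m_0\,\mathcal A_2$
for all $(m,V)\in\noconj$ and all unit vectors $\xi,\nu$.
\end{Theorem}

The number $4/3$ comes from the tensor
\[
\cH=\nabla dK-\frac5{4K}\,dK\otimes dK+\frac43K^2g .
\]
Although the $c$-curvature is non-local, this tensor decides its sign on all sufficiently pinched surfaces.

\begin{Theorem}\label{t3}
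\begin{enumerate}
\item[(i)] An NNCC surface with $K>0$ satisfies $\cH\ge0$.
\item[(ii)] There is a universal $\Lambda_0>1$ such that a surface with $0<\max K\le\Lambda_0\min K$ is NNCC if and only if $\cH\ge0$.
\item[(iii)] For each $\Lambda>4$, there is a surface with $0<\max K\le\Lambda\min K$ and $\cH>0$ which is not NNCC.
\end{enumerate}
\end{Theorem}

The supremum of the admissible $\Lambda_0$ thus lies in $(1,4]$; we do not determine it.

In higher dimension we do not obtain an optimal constant, but we remove the assumption that the curvature is nearly constant. Here tensors carry their norm as multilinear forms.

\begin{Theorem}\label{t4}
For each $\Lambda\ge1$ there are $\eta,\varsigma>0$, independent of the dimension, with the following property. If a complete manifold has sectional curvature in $[1,\Lambda]$ and $|\nabla^2\mathrm{Riem}|\le\eta$, then $\cC(m,V)(\xi,\nu)\ge\varsigma\mathcal A_2$ for all $(m,V)\in\noconj$ and all unit vectors $\xi,\nu$.
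\end{Theorem}

This includes the nearly spherical manifolds. Taking $\Lambda=5$ and rescaling, we also get:

\begin{Corollary}
Every metric $C^4$ close to the symmetric metric of $\mathbb CP^n$, $\mathbb HP^n$ or $\mathbb OP^2$ is APCC.
\end{Corollary}

By the recent preprint \cite{oai}, the weak MTW condition implies the convexity of the injectivity domains, which therefore holds for all these metrics. We do not use that result.

\begin{Remark}
Part (i) of Theorem \ref{t3} can also be read off Lee's Taylor expansion of the $c$-curvature \cite{lee}. Along a geodesic, the condition $\cH(\dot\gamma,\dot\gamma)\ge0$ is the Dobsch--Donoghue criterion for a quotient of two Jacobi fields to be matrix monotone of order three \cite{don}; compare the higher Schwarzian derivatives of \cite{ks}. The local-to-global principle of that theory suggested Lemma \ref{l2} below, whose proof is independent of it.
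\end{Remark}

Section \ref{s2} puts the $c$-curvature of a surface in a variational form, and Section \ref{s3} provides two monotonicity formulas. From these, Section \ref{s4} derives a single lower bound, valid from the origin up to conjugacy. Section \ref{s5} treats short geodesics when $\cH$ may degenerate; it is needed only for Theorem \ref{t3}(ii). These results are assembled in Section \ref{s6}. Sections \ref{s7} and \ref{s8} prove Theorem \ref{t3}(iii) and Theorem \ref{t4}. Appendix \ref{aa} proves a perturbation lemma, and Appendix \ref{ab} lists some elementary integrals.

The notation of Sections \ref{s2} and \ref{s3} is kept through Section \ref{s7}. Other auxiliary letters are local to their section.

\section{$c$-curvature expression in dimension 2}\label{s2}
Let $K>0$ and fix $(m,V)\in\noconj$ with $r=|V|>0$. Let $\gamma:[0,r]\to S$ be the corresponding unit speed geodesic, and $(T,n)$ a parallel orthonormal frame with $T=\gamma'$. Primes and unmarked integrals refer to the arclength $s\in[0,r]$. Set
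\[
k=dK(n),\qquad q=\nabla dK(n,n),\qquad \tilde q=q+\tfrac43K^2,
\]
so that $\nabla dK(T,n)=k'$ and $\nabla dK(T,T)=K''$.

Let $\mathcal S(\cdot,s)$ be the solution of $u''+Ku=0$ with $u(s)=0$, $u'(s)=1$. Set
\[
y=\mathcal S(\cdot,0),\quad j=\mathcal S(r,\cdot),\quad p=yj,\quad P=y-sy'.
\]
Then $j$ solves the same equation, with $j(r)=0$ and $j'(r)=-1$. Both $y$ and $j$ are concave and positive on $(0,r)$, and
\[
f:=y(r)=j(0)=y'j-yj'>0 .
\]
Integration by parts gives $P(s)=\int_0^sKty\,dt$ and
\begin{equation}\label{mom}
\int K(r-s)y=\int Ksj=r-f,\qquad \int K(r-s)j=f+rj'(0).
\end{equation}

In polar coordinates $(s,\theta)$ on $T_mS$, the pulled back metric is $ds^2+y^2d\theta^2$. Hence
\begin{equation}\label{pol}
K_\theta=ky,\quad K_{\theta\theta}=qy^2-K'yy'+ky_\theta,\quad
y_\theta(t)=-\int_0^t\mathcal S(t,s)\,ky^2\,ds .
\end{equation}
Since there is no conjugate point, we may define the quadratic form
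\begin{equation}\label{green}
G[w]=\max_{Z\in H^1_0(0,r)}\int(2wZ-Z'^2+KZ^2)=\int wZ_w ,
\end{equation}
where $Z_w\in H_0^1$ solves $-Z''-KZ=w$. Finally, set
\begin{align}
D&=r-fj'(0)-\frac{2f^2}r-\int\Big(K'yy'j^2+\frac43K^2p^2\Big)\label{D1}\\
&=r-\frac{2f^2}r+\int\Big(y'^2j'^2-\frac73K^2p^2\Big).\notag
\end{align}
For the second form, integrate the $K'$ term by parts and use $(y'^2jj')'=y'^2j'^2-K(y'^2j^2+2yy'jj')$. This form shows that $D$ is unchanged when $\gamma$ is reversed.

\begin{Lemma}\label{l1}
In the frame $(T,n)$ at $m$, set $x_0=\xi_n\nu_n$, $x_1=\xi_n\nu_T$, $x_2=-\xi_T\nu_n$. Let $\ell$ be the affine function with $\ell(0)=fx_2$ and $\ell(r)=rx_1$. Then $\cF:=rf^2\,\cC(m,V)(\xi,\nu)$ is given by
\begin{multline}\label{F}
\cF=x_0^2\Big(D+\int(\tilde qp^2+kj^2y_\theta)\Big)+4x_0\int kp\ell+2\int K\ell^2\\
+4\ell(0)\ell(r)\frac{r-f}{r^2}+2G[x_0kp+K\ell].
\end{multline}
\end{Lemma}

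\begin{proof}
View $\tau=j'(0)/f$ as a function of $(r,\theta)$. As in \cite{dg,frv1}, splitting $J$ into its tangential and normal parts gives
\begin{equation}\label{A}
A(m,V)(\xi)=|\xi|^2-(1+r\tau)\,\xi_n^2 .
\end{equation}
The number $-\tau$ is the minimum of $\int(u'^2-Ku^2)$ under $u(0)=1$, $u(r)=0$, attained at $j/f$. Differentiating this minimum and using \eqref{pol}, we get
\[
\tau_r=\frac1{f^2},\quad \tau_{r\theta}=\frac2{f^3}\int kpy,\quad f^2\tau_\theta=\int kpj,\quad f^2\tau_{\theta\theta}=\int K_{\theta\theta}j^2+2G[kp].
\]
The flat second derivative of a function $\Phi$ in the direction $\nu$ is
\[
\Phi_{rr}\nu_T^2+2(\Phi_\theta/r)_r\,\nu_T\nu_n+(\Phi_{\theta\theta}/r^2+\Phi_r/r)\,\nu_n^2 .
\]
Since $\partial_\theta\xi_n=-\xi_T$ and $\partial_\theta\xi_T=\xi_n$, formula \eqref{A} yields
\begin{multline}\label{Cpol}
r\cC=x_0^2\Big(\tau_{\theta\theta}+\frac r{f^2}-\tau-\frac2r\Big)+2rx_0x_1\tau_{r\theta}+4x_0x_2\tau_\theta\\
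+\frac{2rP(r)}{f^3}x_1^2+2\Big(\tau+\frac1r\Big)x_2^2+4r\Big(\frac1{f^2}-\frac1{r^2}\Big)x_1x_2 .
\end{multline}
Multiply by $f^2$. The coefficient of $x_0^2$ becomes $D+\int(\tilde qp^2+kj^2y_\theta)+2G[kp]$. With $W=rx_1y/f+x_2j$, the other terms become, by \eqref{mom},
\[
4x_0\int kpW+2\int K\ell W+4\ell(0)\ell(r)\frac{r-f}{r^2}.
\]
Since $W=\ell+Z_{K\ell}$, this gives \eqref{F}.
\end{proof}

Every triple $(x_0,x_1,x_2)$ with $x_0\neq0$ comes from some $(\xi,\nu)$. For given $x_0$ and $\ell$, only the last term of \eqref{F} is singular at conjugacy, and any test function in \eqref{green} bounds it from below.

\section{Monotonicity tools}\label{s3}
On $(0,r]$, define
\[
B=\frac ys,\qquad \rho=\frac1s-\frac{y'}y=\frac P{sy}>0,
\]
\[
L=\Big(K'+\frac{4K}s\Big)\rho-\frac43K^2,\qquad
\omega=1-B^2-\frac{3B^2\rho^2}K=1-B^2-\frac{3P^2}{Ks^4}.
\]
They satisfy $B'=-\rho B$ and $\rho'=K-2\rho/s+\rho^2$.

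\begin{Lemma}\label{l2}
We have $L(0^+)=\omega(0^+)=0$ and
\begin{equation}\label{mono}
(s^2yK^{-5/4}L)'=sPK^{-5/4}\,\cH(T,T),\qquad \omega'=\frac{3B^2\rho}{K^2}L .
\end{equation}
Moreover $D=\int p^2L+R$, where
\begin{equation}\label{R}
R=\int\omega Kj(j-2sj')=\int\omega'\,\big(r+j'(j-sj')\big).
\end{equation}
If $\cH(T,T)\ge0$ along $\gamma$, then $L$, $\omega$ and $R$ are non-negative.
\end{Lemma}

\begin{proof}
The limits follow from $\rho\sim Ks/3$. The equations for $B$ and $\rho$ give the formula for $\omega'$ and
\[
L'=\rho\,\cH(T,T)+\Big(\frac{5K'}{4K}+\rho-\frac3s\Big)L ,
\]
which is \eqref{mono}. Using $P'=Ksy$, we also find
\begin{equation}\label{Z}
y^2L+\frac{(Ks^2\omega)'}s=(sK'+2K)+2\Big(\frac{3P^2}{s^4}-\frac{Ky^2}{s^2}\Big)-K'yy'-\frac43K^2y^2 .
\end{equation}
After multiplication by $j^2$, the two parentheses on the right have explicit primitives:
\begin{align*}
\int(sK'+2K)j^2&=\Big[sKj^2+sj'^2-jj'\Big]_0^r=r+fj'(0),\\
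\int\Big(\frac{3P^2}{s^4}-\frac{Ky^2}{s^2}\Big)j^2&=\Big[\frac{fp}{s^2}-\frac{f^2}s-\frac{yPj^2}{s^3}\Big]_0^r=-\frac{f^2}r-fj'(0).
\end{align*}
By \eqref{D1} and \eqref{Z}, we get $D=\int p^2L+\int(Ks^2\omega)'j^2/s$. One integration by parts gives the first form of $R$. Another gives the second, because $Kj(j-2sj')=(sj'^2-jj')'$.

Finally, $j-sj'$ increases from $f$ to $r$, and $j'\ge-1$. Hence $r+j'(j-sj')>0$ on $(0,r)$, and the last assertion follows.
\end{proof}

We mark with a star the objects attached to the reversed geodesic:
\[
s_*=r-s,\qquad \rho_*=\frac1{s_*}+\frac{j'}j>0,\qquad L_*=\Big(\frac{4K}{s_*}-K'\Big)\rho_*-\frac43K^2 .
\]
Set $N=ss_*/r$. Then $\rho+\rho_*=1/N-f/p$. If $\cH\ge0$, averaging Lemma \ref{l2} over the two orientations gives the first of the following inequalities:
\begin{equation}\label{sym}
D\ge\frac12\int p^2(L+L_*)+\frac R2,\qquad N(\rho+\rho_*)\le1 .
\end{equation}

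\section{$c$-curvature lower bound up to conjugacy}\label{s4}
Set $z=2s/r-1$ and write $\ell=a+bz$.

\begin{Proposition}\label{p1}
Assume that, along $\gamma$, we have $K\ge1$, $\cH\ge0$, $|dK|\le e_1\le\frac49$ and $\nabla dK\ge-e_2g$ with $e_2\ge0$. Then
\begin{multline*}
\cF\ge x_0^2\Big[\frac R2+\int p^2\Big(\frac43-e_2+\frac83(K-1)-5.6\,|dK|^2\Big)\Big]+\frac{ra^2}{200}\\
+\frac{r^3b^2}{30}\Big[\frac43-e_2-3.71\,e_1^2+r^2(0.036\,e_2-0.0235)\Big].
\end{multline*}
\end{Proposition}

\begin{proof}
Sturm's theorem gives $r\le\pi$ and $0\le\mathcal S(t,s)\le\sin(t-s)$ for $s\le t$. Set
\[
\zeta=\frac{rNz}6=\frac{r^2}{24}z(1-z^2),\qquad \vartheta=\frac{r^2}{50},\qquad \mu=\max(s,s_*).
\]
We take $Z=b\zeta$ as test function in \eqref{green}. We also apply $\nabla dK\ge-e_2g$ to the field $x_0p\,n+(1-\vartheta)bN\,T$, and integrate the terms in $k'$ and $K''$ by parts, using
\[
(N^2)''=3z^2-1,\qquad (pN)'=-p\,\big(2z+N(\rho-\rho_*)\big).
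\]
Then \eqref{F} gives
\begin{equation}\label{split}
\cF\ge x_0^2I_1+I_2+b^2I_3+x_0b\int kp\,\big(4\vartheta(z+\zeta)+(1-\vartheta)\Gamma\big),
\end{equation}
where $\Gamma=4\zeta-2N(\rho-\rho_*)$ and
\begin{align*}
I_1&=D+\int\Big(\frac43K^2-e_2\Big)p^2+\int kj^2y_\theta,\\
I_2&=a^2\Big(2\int K+4\frac{r-f}{r^2}\Big)+4a\int\big(x_0kp+bK(z+\zeta)\big),\\
I_3&=\int\Big(2K(z+\zeta)^2-2\zeta'^2-(1-\vartheta)^2\big(K(3z^2-1)+e_2N^2\big)\Big)-4\frac{r-f}{r^2}.
\end{align*}
The polynomial integrals used below are listed in Appendix \ref{ab}.

\medskip\noindent\emph{Step 1: the term $I_1$.}
Since $y/j$ increases, $y(s)^2j(t)^2\le p(s)p(t)$ for $s\le t$. By \eqref{pol} and $\int_0^r\sin|t-s|\,dt\le2$,
\[
\Big|\int kj^2y_\theta\Big|\le\frac12\iint\sin|t-s|\;|kp|(s)\,|kp|(t)\,ds\,dt\le\int k^2p^2 .
\]
With \eqref{sym}, we get
\begin{equation}\label{I1}
I_1\ge\frac R2+\int p^2\Big(\frac43-e_2+\frac83(K-1)+\frac43(K-1)^2+\frac{L+L_*}2-k^2\Big).
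\end{equation}

\noindent\emph{Step 2: the term $I_2$.}
We have $r-f\ge r-\sin r\ge r^3/\pi^2$, so the coefficient of $a^2$ is at least $(\frac{12}5+\frac1{200})r$. The function $\tilde N=N(1+rN/12)$ vanishes at both ends and $\tilde N'=-(z+\zeta)$. Hence $\int K(z+\zeta)=\int K'\tilde N$. Since $k^2+K'^2=|dK|^2$, the Cauchy--Schwarz inequality gives
\begin{align}
I_2&\ge\frac{ra^2}{200}-\frac5{3r}\Big(\int(x_0kp+bK'\tilde N)\Big)^2\notag\\
&\ge\frac{ra^2}{200}-\frac53x_0^2\int|dK|^2p^2-\frac{r^3b^2}{30}\cdot\frac53(1+0.039\,r^2)\,e_1^2 .\label{I2}
\end{align}

\noindent\emph{Step 3: the term $I_3$.}
Use \eqref{mom}, the bound $y\le s-s^3/6+s^5/120$, and the same bound for $j$ in terms of $s_*$. This gives
\[
4\frac{r-f}{r^2}=\frac2{r^2}\int K(s_*y+sj)\le\int K(1-z^2-\Omega_1),
\]
where
\[
\Omega_1=\frac{r^2}{24}(1-z^2)\Big(1+z^2-\frac{r^2}{80}(1+6z^2+z^4)\Big).
\]
Thus $I_3\ge\int\big(K\Omega-2\zeta'^2-(1-\vartheta)^2e_2N^2\big)$, with
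\[
\Omega=4z\zeta+2\zeta^2+\vartheta(2-\vartheta)(3z^2-1)+\Omega_1 .
\]
For $r\le\pi$ we have $\Omega_1\ge\frac{r^2}{24}(1-\frac{r^2}{80})(1-z^2)\ge\vartheta(2-\vartheta)(1-z^2)$. Hence $\Omega\ge0$, and we may replace $K$ by $1$. Since $\int(3z^2-1)=0$ and $\vartheta(2-\vartheta)\ge0.036\,r^2$, we obtain
\begin{equation}\label{I3}
I_3\ge\frac{r^3}{30}\Big(\frac43-\frac{r^2}{63}-e_2+0.036\,r^2e_2\Big).
\end{equation}

\noindent\emph{Step 4: the mixed term.}
The definitions of $L$ and $L_*$ can be written
\[
\rho=\frac{Ks}3+\frac{s(L-K'\rho)}{4K},\qquad \rho_*=\frac{Ks_*}3+\frac{s_*(L_*+K'\rho_*)}{4K}.
\]
Therefore
\[
\Gamma=-4(K-1)\zeta+\frac{K'N(s\rho+s_*\rho_*)}{2K}-\frac{NsL}{2K}+\frac{Ns_*L_*}{2K}.
\]
By \eqref{sym}, the second summand is at most $|K'|\mu/2$ in absolute value.

The last integrand of \eqref{split} now consists of five terms. We apply $|uv|\le\kappa u^2+v^2/(4\kappa)$ to each, with $u=x_0p$ and with $\kappa$ equal, in order, to
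\[
2.9\,k^2,\qquad\tfrac43(K-1)^2,\qquad3.9\,K'^2,\qquad\tfrac12L,\qquad\tfrac12L_* .
\]
(Where $\kappa$ vanishes, so does the corresponding term.) Together with \eqref{I1} and \eqref{I2}, this leaves at least the stated coefficient of $x_0^2$, since $3.9+\frac53<5.6$.

By \eqref{sym} and $K\ge1$,
\[
\frac{N^2(s^2L+s_*^2L_*)}{8K^2}\le\frac{N\mu}2-\frac{N^2(s^2+s_*^2)}6+\frac{|K'|N\mu^2}8 .
\]
So the loss in the coefficient of $b^2$ is at most the integral of
\[
\frac{4\vartheta^2}{2.9}(z+\zeta)^2+k^2\Big(3\zeta^2+\frac{\mu^2}{62.4}+\frac{N\mu}2-\frac{N^2(s^2+s_*^2)}6\Big)+k^2|K'|\frac{N\mu^2}8 .
\]
The large parenthesis is non-negative, because $N(s^2+s_*^2)\le r^3/8\le3\mu$. Moreover $k^2\le e_1^2$ and $k^2|K'|\le\frac2{3\sqrt3}e_1^3\le0.1711\,e_1^2$. The loss is thus at most
\[
\frac{r^3}{30}\Big[0.0076\,r^2+e_1^2\Big(\frac{r^2}{84}+0.2805+\frac{55}{32}-\frac{2r^2}{21}+0.0522\,r\Big)\Big].
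\]
Adding the loss from \eqref{I2}, the total factor of $e_1^2$ is at most
\[
3.666+0.0522\,r-0.0183\,r^2\le3.71 .
\]
We conclude with \eqref{I3} and $\frac1{63}+0.0076<0.0235$.
\end{proof}

\section{$c$-curvature non-negativity near the origin}\label{s5}
If $\cH$ is only semi-definite, a Taylor expansion at $V=0$ does not decide the sign of $\cC$. We use exact differential inequalities instead.

\begin{Proposition}\label{p2}
There is a universal $r_0\in(0,\pi)$ such that $\cF\ge0$ whenever $r\le r_0$ and $1\le K\le2$, $|dK|\le1$, $\cH\ge0$ along $\gamma$.
\end{Proposition}

\begin{proof}
By \eqref{F}, the claim concerns only the three functions $K,k,q$ on $[0,r]$. Multiplying them by $1+\delta$ turns $\cH$ into $(1+\delta)(\cH+\frac43\delta K^2g)$. By continuity and homogeneity, we may thus assume $\cH>0$ and $x_0=1$, with $K\le3$ and $|dK|\le2$. By \eqref{mono}, the ratios $L/s^2$ and $\omega/s^4$ are then bounded below by positive constants. Set
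\[
\chi=-y_\theta/y,\qquad \sigma=\chi'-\rho\chi,\qquad \beta=\frac{B^2}{1-B^2}.
\]
We have $(y^2\chi')'=ky^3$. With universal constants, $\chi=O(s^3)$, $\sigma=O(s^2)$, $s/3\le\rho=O(s)$ and $L=O(1)$. We take $r_0$ so small that
\begin{equation}\label{small}
\int\rho\le\frac1{27},\qquad \beta\ge\frac83,\qquad\frac{12\rho^2L}{K^3}\le\frac5{16},\qquad j'\le-\frac12 .
\end{equation}

\noindent\emph{Step 1: first reduction.}
Define $X_1=O(s^4)$ and $X=O(s^3)$ by
\[
(y^2X_1')'=\tilde qy^4-3ky^3\chi,\qquad y^2X'=6\chi^2+2X_1 .
\]
Differentiate $y''+Ky=0$ and $\tau'=y^{-2}$ twice in $\theta$. This shows that $X_1$ and $X$ are the values of $-y_{\theta\theta}/y$ and $\tau_{\theta\theta}$ when $K_{\theta\theta}$ is replaced by $\tilde qy^2+ky_\theta$. So \eqref{Cpol} reads $\cF=D+f^2G_3(r)$, where
\[
G_3(s)=X+4U\chi+4x_2\tau_\theta+2\rho y^2U^2+2(\tau+1/s)x_2^2+4(1-B^2)Ux_2 .
\]
Here $\tau=\tau(s,\theta)$, and $U$ is any function with $U(r)=rx_1/f^2$. Let $U$ solve
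\[
2y^2U'=\rho y^2U-3\chi+(3B^2-1)x_2 .
\]
Then $U=O(1/s)$, so $G_3(0^+)=0$. Put $w=y^2U$. From $(\rho y^2)'=y^2(K-\rho^2)$ and $y^2\tau_\theta'=2\chi$, we find
\begin{align*}
\tfrac12y^2G_3'&=X_1+2\sigma w+Kw^2+6B^2x_2(\chi+\rho w)+3B^2(1-B^2)x_2^2\\
&\ge X_1+2\sigma w+Kw^2-3\beta(\chi+\rho w)^2=:G_2(w).
\end{align*}
The coefficient of $w^2$ in $G_2$ is $K\omega/(1-B^2)>0$. With $g_2=\min_wG_2$, we get
\begin{equation}\label{red}
\cF\ge D+2f^2\int g_2/y^2 .
\end{equation}

\noindent\emph{Step 2: change of variable.}
In Steps 2--4, primes denote derivatives with respect to $t=-1/s$. We rename
\[
s^4K,\ s^2\rho,\ s^2\sigma,\ s^8L,\ w/s^2\qquad\text{as}\qquad K,\ \rho,\ \sigma,\ L,\ w .
\]
This preserves the formula for $G_2$, the first formula for $\omega$, and the third condition in \eqref{small}. Put $\kappa=s^4ky$, $Q=s^4\tilde qy^2$ and $\cD=\frac d{dt}-2\rho=B^{-2}\frac d{dt}B^2$. Then
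\begin{gather*}
B'=-\rho B,\qquad\rho'=K+\rho^2,\qquad L=K'\rho-\tfrac43K^2,\\
\sigma=\chi'-\rho\chi,\qquad \cD\chi'=\kappa,\qquad\cD X_1'=Q-3\kappa\chi .
\end{gather*}
The value of the quadratic form $s^4\cH$ on $y\,n+s^2w\,T$ is
\[
H=Q+2w(\kappa'+\rho\kappa)+\Big(K''+\frac43K^2\Big)w^2-\frac{5v^2}{4K}\ge0,\qquad v:=\kappa+K'w .
\]
From now on $w$ is a parameter, held constant in derivatives. Define
\begin{gather*}
\Xi=X_1+2\sigma w+Kw^2,\qquad a=w+\sigma/K,\qquad b=\chi+\rho w,\\
\varepsilon=b-\rho a=\chi-\frac{\rho\sigma}K,\qquad u=\frac vK-\frac{4Ka}{3\rho}.
\end{gather*}
The preceding equations give
\begin{gather*}
\sigma'=\kappa-K\varepsilon,\qquad b'=Ka+\rho b,\qquad (Ka)'=\frac{4K^2a}{3\rho}+K(u-\varepsilon),\\
\cD\varepsilon=-\rho u+La/K,\qquad\cD(K\varepsilon)=K'\chi-\rho\kappa .
\end{gather*}
From these we obtain four identities:
\begin{align*}
\cD(\Xi'-wK\varepsilon)&=H+Lw^2+\frac{5v^2}{4K}-3vb,\\
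\cD\Big(\frac{4K^2a^2}{3\rho}\Big)&=\frac{20K^3a^2}{9\rho^2}+\frac{8K^2a(u-\varepsilon)}{3\rho}-4K^2a^2,\\
\cD(Ka\varepsilon)&=\frac{4K^2a\varepsilon}{3\rho}+K\varepsilon(u-\varepsilon)-\rho Kau+La^2,\\
\cD(2\rho\varepsilon^2)&=2K\varepsilon^2+\rho^2(6\varepsilon^2-4u\varepsilon)+\frac{4\rho L}Ka\varepsilon .
\end{align*}

\noindent\emph{Step 3: a non-negative quantity.}
Choose a function $\alpha$ with values in $[\frac13,\frac12]$ such that
\begin{equation}\label{al}
\alpha'+\Big(\alpha-\frac13\Big)\frac K\rho=\frac\rho2(9-\alpha^2).
\end{equation}
Since $P'/P=K/\rho$, it suffices to take a fixed point of
\[
\alpha\mapsto\frac13+\frac1{2P}\int_{-\infty}^tP\rho(9-\alpha^2)\,dt .
\]
As $P$ increases, \eqref{small} makes this map a contraction of the set of continuous functions with values in $[\frac13,\frac12]$. Set
\[
G_1(w)=\Xi'-wK\varepsilon-\frac{4K^2a^2}{3\rho}+\alpha Ka\varepsilon+2\rho\varepsilon^2,\qquad g_1=\min_wG_1 .
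\]
The coefficient of $w^2$ is $L/\rho>0$, and $\partial_wG_1=K(2u-(3-\alpha)\varepsilon)$. Thus $\cD g_1$ is the value of $\cD G_1$ at the $w$ for which $2u=(3-\alpha)\varepsilon$.

Combine the four identities, substituting $v=K(u+\frac{4Ka}{3\rho})$ and $b=\rho a+\varepsilon$. Among the terms without a factor $L$, those in $a^2$ cancel, and those in $a\varepsilon$ cancel by \eqref{al}. What remains is
\[
\cD g_1=H+L\Big(w^2+\alpha a^2+\frac{4\rho}Ka\varepsilon\Big)+\Big(\frac{(1+\alpha)(5-3\alpha)}{16}K+2\alpha\rho^2\Big)\varepsilon^2 .
\]
By \eqref{small}, this gives $\cD g_1\ge\big(\frac5{16}K-12\rho^2L/K^2\big)\varepsilon^2\ge0$.

As $s\to0$, the constant and linear coefficients of $G_1$ are $O(s^5)$, while the quadratic one is at least a positive multiple of $s^7$. Hence $g_1\to0$. Since $B^2g_1$ is non-decreasing, $g_1\ge0$.

\medskip\noindent\emph{Step 4: the derivative of $g_2$.}
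We have $G_2=\Xi-3\beta b^2$ and $\beta'=-2\rho\beta(1+\beta)$. At the minimizer of $G_2$ we have $Ka=3\beta\rho b$. Hence
\[
\varepsilon=\lambda\rho a,\qquad\text{where}\quad\lambda=\frac K{3\beta\rho^2}-1=\frac{K\omega}{3B^2\rho^2}\ge0 .
\]
By \eqref{small}, $\lambda\rho^2\le K/8$. At this minimizer, Step 3 gives
\begin{align*}
g_2'&=\Xi'-\frac{4K^2a^2}{3\rho}=G_1+K\varepsilon(w-\alpha a)-2\rho\varepsilon^2\\
&\ge\lambda\rho\Big(\frac{Ka^2}4-\sigma a\Big)\ge-\frac{\lambda\rho\sigma^2}K=-\frac{\omega\sigma^2}{3B^2\rho}.
\end{align*}
The constant and linear coefficients of $G_2$ are $O(s^4)$, and the quadratic one is at least a positive multiple of $s^6$. So $g_2\to0$ as $s\to0$.

\medskip\noindent\emph{Step 5: conclusion.}
Return to the original variables. Step 4 says that $dg_2/ds\ge-C\omega s^3$, with $C$ universal. Since $\int_s^ry^{-2}=j(s)/(fy(s))$, the last term of \eqref{red} is at least $-C'r^2\int\omega sj$, with $C'$ universal. On the other hand, Lemma \ref{l2} and $j'\le-\frac12$ give $D\ge R\ge\int\omega sj$. It suffices to require $C'r_0^2\le1$.
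\end{proof}

\section{Proofs of Theorems \ref{t1}, \ref{t2} and \ref{t3}(i),(ii)}\label{s6}
At $V=0$, the inequalities follow by continuity, so we keep $r>0$.

\subsection{Proof of Theorem \ref{t2}}
Let $e_0,e_1,e_2$ be the suprema of $K-1$, $|dK|$, $|\nabla dK|$, so that $e_0+e_1+e_2\le\frac43$. Then $m_0=\frac43-e_2>0$, since $e_0=0$ forces $e_2=0$. Taylor's formula along the geodesics tangent to $\pm\operatorname{grad}K$ gives
\[
|dK|^2\le2e_2\min(K-1,\ 1+e_0-K).
\]
In particular $e_1^2\le e_0e_2$. Hence $e_0+e_2\ge2e_1$ and $e_1\le\frac49$.

If $e_1>0$, put $\lambda=e_1/e_2$. Then $m_0\ge(\lambda+\lambda^2)e_2$ and $1/e_2\ge\frac34(1+\lambda+\lambda^2)$. Using $\lambda^2\ge\lambda-\frac14$, we get
\begin{align*}
\frac{m_0}{e_1^2}&\ge\frac34(1+\lambda+\lambda^2)\Big(\frac1\lambda+1\Big)\ge\frac34\Big(\frac1\lambda+3\lambda+\frac74\Big)>3.9,\\
\frac{m_0}{e_1^2}+\frac4{3e_2}&\ge\frac34(1+\lambda+\lambda^2)\Big(\frac1\lambda+\frac73\Big)\ge\frac34\Big(\frac1\lambda+\frac{17\lambda}3+\frac{11}4\Big)>5.63 .
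\end{align*}
Thus, whether or not $e_1=0$,
\[
m_0\ge3.9\,e_1^2,\qquad m_0+\tfrac83(K-1)\ge5.63\,|dK|^2 .
\]
The first inequality gives $\cH>0$, so Proposition \ref{p1} applies. The second shows that its first bracket is at least $\frac{m_0}{400}\int p^2$.

Its second bracket is affine in $r^2$. At $r=0$ it is at least $0.048\,m_0$. At $r=\pi$ it is at least $m_0-3.71e_1^2+0.355e_2-0.232$, and this exceeds $\frac1{300}\ge\frac{m_0}{400}$. Indeed, use $e_1\le\frac49$ if $e_2\le0.56$, and $m_0-3.71e_1^2\ge0.048\,m_0$ if $e_2\ge0.56$. So the second bracket is at least $m_0/400$ on $[0,\pi]$.

Since $K\le\frac73$, Sturm's theorem and concavity give $y,j\ge r/12$ on $[\frac r3,\frac{2r}3]$. Hence
\[
\cF\ge c\,m_0\,(r^5x_0^2+ra^2+r^3b^2)
\]
with $c>0$ universal. Put $\tilde x_1=rx_1/f$, so that $2a=f(\tilde x_1+x_2)$ and $2b=f(\tilde x_1-x_2)$. As $f\le r\le\pi$, we obtain
\[
\cC\ge c'm_0\big((\tilde x_1+x_2)^2+r^2(x_0^2+\tilde x_1^2+x_2^2)\big).
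\]
For unit vectors, $\mathcal A_2=(x_1+x_2)^2+r^2(2x_0^2+x_1^2+x_2^2)$. Finally, $|x_1|\le|\tilde x_1|$, and \eqref{mom} gives $|\tilde x_1-x_1|\le\frac7{18}r^2|\tilde x_1|$. The theorem follows.\qed

\subsection{Proof of Theorem \ref{t3}(i)}
Fix $m$ and the frame $(T,n)$, and let $r\to0$. Take $x_0=1$, and take for $\ell$ the constant $-r^2k(0)/(8K(0))$. By Lemma \ref{l2}, $D=O(r^7)$. The terms of \eqref{F} containing $y_\theta$ and $G$ are also $O(r^7)$. Since $p=ss_*(1+O(r^2))$ and $r-f=K(0)r^3/6+O(r^4)$, we get, with all coefficients evaluated at $m$,
\[
\cF=r^5\Big(\frac{\tilde q}{30}-\frac{k^2}{12K}+\frac{k^2}{24K}\Big)+O(r^6)=\frac{r^5}{30}\,\cH(n,n)+O(r^6).
\]
As $n$ is arbitrary, NNCC implies $\cH\ge0$.\qed

\subsection{Proof of Theorem \ref{t1}}
The first assertion follows from Theorem \ref{t2}. For the second, fix $a\in(\frac43,\eta)$. Let $u$ be the height function of the unit sphere $(S^2,g_0)$. For large $\lambda$, set
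\[
g=e^{2w}g_0,\qquad w=a\lambda^{-4}\cos(\lambda u).
\]
From $K=e^{-2w}(1-\Delta_{g_0}w)$ we get $K-1=O(\lambda^{-2})$, $dK=O(\lambda^{-1})$ and
\[
\nabla dK=-a\,|du|^2\cos(\lambda u)\,du\otimes du+O(\lambda^{-1}).
\]
Now $|du|\le1$, with equality on the equator $\{u=0\}$. So $|K-1|_{C^2}\to a$, while $\cH(n,n)\to\frac43-a<0$ for the unit normal $n$ to the equator. Both limits persist after rescaling to $\min K=1$. By Theorem \ref{t3}(i), the surface is not NNCC for large $\lambda$.\qed

\subsection{Proof of Theorem \ref{t3}(ii)}
Suppose that $\cH\ge0$ and, after scaling, that $1\le K\le1+\delta$. Then $\nabla dK\ge-e_2g$ with $e_2=\frac43(1+\delta)^2$, and Taylor's formula gives $|dK|^2\le2e_2\delta$. For small $\delta$, Proposition \ref{p2} settles the case $r\le r_0$.

For $r_0\le r\le\pi$ we use Proposition \ref{p1}. Its second bracket is at least $0.024\,r_0^2-O(\delta)$, and its first is at least $R/2-O(\delta)$. The first formula in \eqref{R} involves no derivative of $K$. So, as $\delta\to0$, $R$ converges uniformly to its value for $K\equiv1$. That value is continuous in $r\in[r_0,\pi]$, and it is positive by \eqref{mono} and the second formula in \eqref{R}. Both brackets are therefore positive when $\delta$ is below a universal constant. The converse is part (i).\qed

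\section{Failure of the pointwise criterion without pinching}\label{s7}
We prove Theorem \ref{t3}(iii). Set $\varphi=(3/K)^{1/4}$. Then
\[
\cH=\frac{4K}\varphi\,\cM,\qquad\cM=\varphi^{-3}g-\nabla d\varphi .
\]
On $T_mS$, define
\[
h=\frac{r^2}{1+r\tau}=\frac{r^2f}Q,\qquad Q=\int K(r-s)j>0 .
\]
By \eqref{A}, $A=|\xi|^2-l^2/h$, where $l(V)=\xi\wedge V$ is linear. With dots denoting derivatives along $\nu$,
\[
\cC=\frac2h\Big(\dot l-\frac{l\dot h}h\Big)^2-\frac{l^2\ddot h}{h^2}.
\]
If $\nu$ is not parallel to $V$, we can choose $\xi$ with $l=1$ and $\dot l=\dot h/h$. Hence NNCC implies $D^2h\le0$. We construct a surface where $\cM>0$ and this inequality fails.

\subsection{A model with $\cM=0$}
Consider the plane with the metric
\[
g_0=dx^2+\frac{x^2}{1+x^2}\,d\psi^2
\]
in polar coordinates $(x,\psi)$. This is the classical quotient of $\mathbb R^3$ by a screw motion. Here $\varphi=\sqrt{1+x^2}$ and $\cM=0$.

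Along a geodesic, $\varphi''=\varphi^{-3}$. If $\varphi(0)=\varphi_0$ and $\varphi'(0)=\varphi_1$, then
\[
\varphi^2=(\varphi_0+\varphi_1s)^2+s^2/\varphi_0^2,\qquad y=s(\varphi_0+\varphi_1s)/\varphi .
\]
Integrating $(r/h)_r=f^{-2}-r^{-2}$, we find that $h$ is affine:
\begin{equation}\label{aff}
h(V)=\varphi(m)^3\big(\varphi(m)+d\varphi_m(V)\big).
\end{equation}
The conjugate vectors form the line $\{h=0\}$.

We next close up a cap of this model. For a metric $dx^2+\varrho(x)^2d\psi^2$, the eigenvalues of $\cM$ are $\mu_1=\varphi^{-3}-\varphi''$ and $\mu_2=\varphi^{-3}-\varphi'\varrho'/\varrho$. Since $\varrho''=-3\varphi^{-4}\varrho$, they satisfy
\begin{equation}\label{bia}
(\varrho\mu_2)'=\varrho'\mu_1 .
\end{equation}
Fix $x_*>1$ with $(1+x_*^2)^2<\Lambda$. Multiply the derivative of $\sqrt{1+x^2}$ by a smooth non-increasing cutoff, equal to $1$ exactly for $x\le x_*$ and vanishing shortly after $x_*$. This defines a new function $\varphi$, hence a new $\varrho$. Stop at the first zero of $\varrho'$, near which $K$ is constant, and reflect.

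We obtain a surface $S_0$ with $\max K<\Lambda\min K$. By \eqref{bia}, $\cM=0$ on its two closed caps $\{x\le x_*\}$ and $\cM>0$ elsewhere.

Below, $\delta$ denotes the first variation under a variation $\delta g$ of the metric. Multiplying the function $K(x)$ by a constant larger than $1$ and using \eqref{bia}, we get a smooth variation $\delta g_+$ with $\delta\cM>0$ on both closed caps.

\subsection{A variation concentrated on a geodesic}
Let $\Sigma$ be a geodesic of the model at small distance $a>0$ from the pole. It cuts the cap into two pieces. Along $\Sigma$, we have $\varphi^2=(1+a^2)+s^2/(1+a^2)$, and the normal derivative of $\varphi$ is a non-zero constant.

Write the rescaled metric $(1+a^2)^{-2}g_0$ in its Fermi coordinates $(s,d)$ along $\Sigma$, where $d$ is the signed distance. For this metric,
\[
\varphi=\sqrt{1+s^2}\pm ad+O(d^2).
\]
In particular, its curvature on $\{d=0\}$ does not depend on $a$. So the $a$-derivative of this metric is $O(d^3)$, and the corresponding variation of $\varphi$ is $\pm d+O(d^2)$.

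All these metrics are homothetic to pieces of the model. Hence, near $\Sigma$, the $a$-derivative has the form $\lambda g_0+\mathcal L_Xg_0$, for a constant $\lambda$ and a vector field $X$. We extend $X$ to a neighbourhood of the closed cap. Any tensor of this form has $\delta\cM=0$.

Multiply this tensor by a suitable constant and by the indicator function of one side $\Omega$ of $\Sigma$. We obtain a piecewise smooth $C^2$ tensor $\delta g_\Sigma$, with $\delta\varphi=-|d|+O(d^2)$ in $\Omega$ and $\delta\varphi=0$ outside $\Omega$. Therefore, as distributions,
\begin{equation}\label{crease}
\delta\cM=\boldsymbol\delta_\Sigma\;\nabla d\otimes\nabla d\ \ge0,
\end{equation}
where $d$ now refers to $g_0$ and $\boldsymbol\delta_\Sigma$ is the length measure of $\Sigma$.

Consider a geodesic which starts outside $\overline\Omega$ and crosses $\Sigma$ once, at time $s_0$ and with angle $\alpha$. By \eqref{crease}, the variation $\phi$ of $\varphi\circ\gamma$ vanishes up to $s_0$. Afterwards it solves $\phi''+K\phi=0$, with $\phi'(s_0^+)=-\sin\alpha$. Now $f^2\delta\tau=\int\delta(K\circ\gamma)j^2$ and $\delta(K\circ\gamma)=-4K\phi/\varphi$. Hence
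\begin{equation}\label{dh}
\delta h=-\frac{4r^3\sin\alpha}{Q^2}\int_{s_0}^r\frac K\varphi\,\mathcal S(s,s_0)\,j^2\,ds .
\end{equation}

\subsection{Loss of concavity}
By \eqref{aff}, the points $s=\pm(1+a^2)$ of $\Sigma$ are conjugate. They satisfy $x^2=1+2a^2$, so they lie in the open cap. Let $m$ be one of them, and use polar coordinates on $T_mS$ with $\theta=0$ pointing along $\Sigma$ to the other.

The conjugate radius $r_c(\theta)$ satisfies $r_c'(0)\ne0$, by \eqref{aff} and because the normal derivative of $\varphi$ is non-zero. Orient $\theta$ so that $r_c'(0)>0$. The signed distance from $\exp_m(r,\theta)$ to $\Sigma$ is
\[
\theta\,y(r,0)+\tfrac12\theta^2y_\theta(r,0)+O(\theta^3).
\]
So, for small $\theta>0$, the geodesic first returns to $\Sigma$ at a time $s_0(\theta)$. This time is smooth up to $\theta=0$, with $s_0(0)=r_c(0)$ and $s_0'(0)=\frac12r_c'(0)$. Moreover, $\sin\alpha/\theta$ is smooth and positive. We take for $\Omega$ the side entered at time $s_0$.

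With $u=r-s_0(\theta)$, the right-hand side of \eqref{dh} has the form
\[
-\theta\,u^4E(u,\theta),
\]
where $E$ is smooth and positive near $(0,0)$. Consider the point $u=\frac14r_c'(0)\theta$, which lies in $\noconj$ for small $\theta>0$. In the basis $(\partial_u,\partial_\theta)$, the flat Hessian of $\theta u^4E$ at this point is
\[
\begin{pmatrix}O(\theta^3)&4u^3E+O(\theta^4)\\4u^3E+O(\theta^4)&O(\theta^4)\end{pmatrix}.
\]
Its determinant is negative for small $\theta$. Fix such a vector $V$, then move $m$ slightly off $\Sigma$, away from $\Omega$. The crossing is transversal, so \eqref{dh} depends smoothly on $(m,V,\Sigma)$, and $D^2\delta h(V)$ is still indefinite.

Now average $\delta g_\Sigma$ over the two-dimensional family of nearby geodesics, against a smooth probability density with small support. Near $\Sigma$, the signed distance from a fixed point is a submersive function of the geodesic, so the average $\delta g$ is smooth. It vanishes near $m$, it satisfies $\delta\cM\ge0$ on the closed cap, and $D^2\delta h(V)$ is indefinite.

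Extend $\delta g$ smoothly to $S_0$, by zero on the second cap, and add a small positive multiple of a smooth extension of $\delta g_+$. Then $\delta\cM>0$ near both closed caps, and $D^2\delta h(V)$ remains indefinite.

For small $\epsilon>0$, the metric $g+\epsilon\,\delta g$ on $S_0$ has $\cM>0$ everywhere and $\max K<\Lambda\min K$. By \eqref{aff}, its Hessian $D^2h(V)=\epsilon D^2\delta h(V)+O(\epsilon^2)$ is indefinite. So this metric is not NNCC.\qed

\section{$c$-curvature almost-positivity in any dimension}\label{s8}
We prove Theorem \ref{t4}. The letters $C,c$ denote positive constants depending only on $\Lambda$, and $\epsilon=\sqrt\eta\le1$. Fix $(m,V)\in\noconj$, so that $|V|\le\pi$, and unit vectors $\xi,\nu$.

For $t\in[0,1]$, let $R=R(t,\lambda)$ be the curvature tensor at $\exp_m(t(V+\lambda\nu))$, carried back to $T_mM$ by radial parallel transport. Our convention is $R(X,Y,Y,X)\ge|X\wedge Y|^2$. The following lemma is proved in Appendix \ref{aa}.

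\begin{Lemma}\label{l3}
At $\lambda=0$, we have $|\partial_\lambda R|+|\partial_\lambda^2R|\le C\epsilon$.
\end{Lemma}

Put $\mathcal R(X,Z)=R(X,V+\lambda\nu,V+\lambda\nu,Z)$. Primes now denote $\lambda$-derivatives at $0$, dots denote $t$-derivatives, and $\|\cdot\|$ is the norm of $L^2(0,1)$.

The number $A(m,V+\lambda\nu)(\xi)$ is the minimum of $\int_0^1(|\dot X|^2-\mathcal R(X,X))\,dt$ under $X(0)=\xi$, $X(1)=0$. At $\lambda=0$ it is attained at the Jacobi field $J$. Test it with $X=J+\lambda Z$, where $Z(0)=Z(1)=0$. Since $\mathcal R\ge0$, we get
\begin{equation}\label{var}
\cC\ge\int_0^1\big(\mathcal R''(J,J)+4\mathcal R'(J,Z)-2|\dot Z|^2\big)\,dt .
\end{equation}
Set $N=|\dot J(1)|$. The Jacobi equation and $J(1)=0$ give
\[
|J|+|\dot J|\le CN,\qquad \int_0^1t(1-t)|J|^2dt\ge cN^2,\qquad N\ge c .
\]
Write $J=u\nu+J_\perp$ with $J_\perp\perp\nu$, and let $W$ be the component of $V$ orthogonal to $\nu$. Then $|W|=|V\wedge\nu|$ and
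\begin{equation}\label{wedge}
|J\wedge V|\le C(|J_\perp|+N|W|).
\end{equation}
The tensors $R'$ and $R''$ have the symmetries of a curvature tensor. So Lemma \ref{l3} and \eqref{wedge} give, for small $\epsilon$,
\begin{align*}
\mathcal R''(J,J)&=2R(J,\nu,\nu,J)+4R'(J,\nu,V,J)+R''(J,V,V,J)\\
&\ge|J_\perp|^2-C\epsilon N^2|W|^2,\\
\mathcal R'(J,W)&=R(J,\nu,V,W)+R(J,V,\nu,W)+R'(J,V,V,W)\\
&=-u\,R(W,\nu,\nu,W)+O\big(|J_\perp||W|+\epsilon N|W|^2\big).
\end{align*}
Take $Z=-\mu\,t(1-t)\,uW$ in \eqref{var}, with $\mu>0$. We have $R(W,\nu,\nu,W)\ge|W|^2$ and $\int_0^1t(1-t)u^2dt\ge cN^2-\|J_\perp\|^2$. Hence
\[
\cC\ge(1-C\mu)\|J_\perp\|^2-C\mu N|W|\,\|J_\perp\|+(4c\mu-C\mu^2-C\epsilon)N^2|W|^2 .
\]
Choosing first $\mu$ and then $\epsilon$ small, we get
\[
\cC\ge c\,\big(\|J_\perp\|^2+N^2|W|^2\big).
\]
Finally, $|\ddot J|\le C|J\wedge V|$, so \eqref{wedge} yields
\[
|\xi\wedge\nu|=|J_\perp(0)|\le C\big(\|J_\perp\|+\|\ddot J_\perp\|\big)\le C\big(\|J_\perp\|+N|W|\big).
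\]
Since $|V\wedge\xi|\le|W|+\pi|\xi\wedge\nu|$ and $N\ge c$, we conclude that $\cC\ge\varsigma\mathcal A_2$.\qed

\appendix
\section{Proof of Lemma \ref{l3}}\label{aa}
We have $|R|\le C$ by polarization. Apply Landau's inequality to the components of $R$ on parallel unit fields along complete geodesics. This gives $|\nabla R|\le C\epsilon$. The Ricci identity gives $|R(X,Y)\cdot R|\le2\eta|X||Y|$, where an endomorphism acts on tensors as a derivation.

Work in the radial parallel frame along $F(t,\lambda)=\exp_m(t(V+\lambda\nu))$. There, $T=\partial_tF$ equals $V+\lambda\nu$, and $\nabla_t=\partial_t$, $\nabla_\lambda=\partial_\lambda+\Omega$. With $Y=\partial_\lambda F$, we have
\[
\partial_tY=\nu+\Omega T,\qquad\partial_t\Omega=R(T,Y),\qquad Y(0)=0,\quad\Omega(0)=0 .
\]
Gronwall's lemma gives $|Y|+|\Omega|\le C$. Next,
\[
\partial_t(\Omega\cdot R)=R(T,Y)\cdot R+\Omega\cdot\nabla_TR=O(\epsilon).
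\]
Hence $\partial_\lambda R=\nabla_YR-\Omega\cdot R=O(\epsilon)$.

Differentiating the linear system in $\lambda$ now gives $|\partial_\lambda Y|+|\partial_\lambda\Omega|\le C$. As before,
\begin{multline*}
\partial_t(\partial_\lambda\Omega\cdot R)=\big((\partial_\lambda R)(T,Y)+R(\nu,Y)+R(T,\partial_\lambda Y)\big)\cdot R\\
+\partial_\lambda\Omega\cdot\nabla_TR=O(\epsilon).
\end{multline*}
So every term of
\[
\partial_\lambda^2R=\nabla^2_{Y,Y}R+\nabla_{\partial_\lambda Y+\Omega Y}R-\Omega\cdot\nabla_YR-\partial_\lambda\Omega\cdot R-\Omega\cdot\partial_\lambda R
\]
is $O(\epsilon)$. No trace was taken, so the constants do not depend on the dimension.\qed

\section{Integrals used in Section \ref{s4}}\label{ab}
All integrals are over $[0,r]$, and the inequalities use $r\le\pi$.
\begin{gather*}
\int N^2=\frac{r^3}{30},\qquad\int z\zeta=\int\zeta'^2=\frac{r^3}{180},\qquad\int\zeta^2=\frac{r^5}{7560},\\
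\int\Omega_1=\frac{r^3}{30}\Big(1-\frac{r^2}{42}\Big),\qquad\int(z+\zeta)^2=\frac r3+\frac{r^3}{90}+\frac{r^5}{7560}\le0.456\,r,\\
\int\tilde N^2=\frac{r^3}{30}\Big(1+\frac{r^2}{28}+\frac{r^4}{3024}\Big)\le\frac{r^3}{30}(1+0.039\,r^2),\\
\int\mu^2=\frac{7r^3}{12},\quad\int N\mu=\frac{11r^3}{96},\quad\int N\mu^2=\frac{13r^4}{160},\quad\int N^2(s^2+s_*^2)=\frac{2r^5}{105}.
\end{gather*}

\end{document}
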